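\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb E}

\title{Outside Options and Detrimental Prominence:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Yu, and Zhang show that a seller who is searched first can earn less than its rival when returned products are costly.
This paper gives a short, self-contained proof of their theorem, including uniqueness of the pricing solution, the price ranking, and the absence of profitable global deviations.
Each firm is treated as a monopolist whose customers have a random outside option.
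That option is the rival's surplus, capped at the search cutoff for the first firm and conditioned to lie below the cutoff for the second.
Prices are then the fixed point of a contraction, one identity signs the price gap, and one completed square rules out high-price deviations by both firms.
The proof removes one of the original parameter restrictions and replaces another by a weaker condition that is sharp up to a factor of four.

\medskip
\noindent\textbf{Keywords:} Consumer Search; Prominence; Product Returns; Outside Options

\noindent\textbf{JEL Classification:} D83; L13; L81
\end{abstract}

\section{Introduction}

An online seller pays to fill every order but keeps the revenue only when the buyer keeps the product.
The top of a search list brings many orders from buyers who have yet to see an alternative.
A lower position brings fewer orders, from buyers whom the first product has already disappointed.
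\citet{LYZ}, henceforth LYZ, prove that the lower position is the more profitable one when the loss on a returned unit is large enough.

The last step of their proof is a subtraction of two profits.
The work lies in three facts that precede it: the pricing conditions have a unique solution, the second firm charges more, and neither firm gains from a large price change.
LYZ compute demand region by region in each match state and reduce the pricing conditions to one equation.
They rank prices by contradiction, signing the coefficients of a cubic in the price gap.
They exclude high-price deviations by differentiating two further cubics and signing each derivative at both ends of an interval.

This paper derives all three facts from one description of demand.
A consumer keeps a firm's product when its surplus exceeds an outside option whose distribution the firm cannot affect.
With uniform tastes, the firm's profit is a quadratic that depends on this option only through its mean, apart from a correction at high prices.

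The first simplification concerns prices.
Each price is the monopoly price less half the mean outside option.
This system is a contraction, and subtracting its two equations expresses the price gap as a ratio of positive terms.

The second concerns global deviations.
The high-price corrections of the two firms obey a common bound, and completing a square shows that this bound is below the quadratic loss from deviating.
Deviation profits are never differentiated.

The result is LYZ's Detrimental Prominence theorem (their Proposition~5), together with the equilibrium results it rests on (their Propositions~2, 3, and~A.1), under weaker assumptions.
The only outside theorem used is the contraction mapping theorem.
Their comparative statics, welfare analysis, and local extensions are separate results and are not treated here.

Section~\ref{sec:lit} credits earlier work, Section~\ref{sec:model} states the model, Section~\ref{sec:eq} gives the results, and Section~\ref{sec:conclusion} closes.
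Proofs are in the appendix.

\section{Related Literature}\label{sec:lit}

The model, the theorem, and the final factorization of the profit gap are due to LYZ.
The pricing equations below are equivalent to theirs, and their appendix reaches the same reduced form for firm~2 by algebra.
Their oligopoly extension also contains a second, shorter contradiction argument for the price ranking.
What this paper adds is the organization of the proof around the two outside options, the price-gap identity \eqref{eq:gap}, and the common deviation bound \eqref{eq:square}.

The underlying search model comes from \citet{Wolinsky} and \citet{AVZ}.
The latter show, without returns, that the prominent firm charges less, and they exploit the local linearity of demand under uniform tastes.
\citet{YueLi} extends their existence and ranking results to taste distributions with log-concave distribution and survival functions.
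Returns add a motive for deviating that is absent from that model: a high price can deter orders that would probably come back.

Capping a product's surplus at the reservation value of \citet{Weitzman} is a known device.
\citet{KWW}, \citet{Armstrong}, and \citet{CDK} use it to turn sequential search into static choice.
The prominent firm's outside option below is an instance of their construction, which is verified directly here.

On search with returns more broadly, see \citet{Petrikaite} and \citet{JW}.
\citet{LWYZ} study who should pay for returns in a variant with prices observed before search.
They concentrate on markets where the first position is the more profitable one.

\section{Model and Consumer Behavior}\label{sec:model}

\subsection{Model Setup}

The setting is LYZ's benchmark.
Two firms simultaneously post prices $p_1,p_2\ge0$ to a unit mass of risk-neutral consumers, who keep at most one product and get zero from keeping none.
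Product $i$ is worth $m_i\varepsilon_i$.
The match indicator $m_i\in\{0,1\}$ equals one with probability $\alpha\in(0,1)$, the taste $\varepsilon_i$ is uniform on $[0,1]$, and all draws are independent.

A consumer inspects firm~1 for free, decides whether to buy, and may then pay $s>0$ to inspect firm~2.
Inspection reveals $p_i$ and $m_i$, while only a purchase reveals $\varepsilon_i$.
She can hold product~1 while trying product~2, and she can return either for a full refund at a hassle cost $h$.
When indifferent, she does not search or buy.
The benchmark uses the limit of her behavior as $h\to0^+$.

Each order costs the firm $c$, and each return recovers $\eta\in[0,c)$.
Write $\rho=c-\eta>0$ for the return loss.
A firm with price $p$ and $S$ orders, of which $D$ are kept, earns
\begin{equation}\label{eq:account}
 pD-cS+\eta(S-D)=(p-\eta)D-\rho S.
\end{equation}
Equilibrium means Perfect Bayesian equilibrium with passive beliefs: until she inspects firm~2, a consumer expects its equilibrium price $p_2^*$.

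Let $x^+=\max\{x,0\}$ and $\phi(x)=\E(\varepsilon_i-x)^+$, so that $\phi(x)=(1-x)^2/2$ on $[0,1]$.
The reservation taste $a=1-\sqrt{2s/\alpha}$ solves $\alpha\phi(a)=s$.
The following is assumed throughout.

\begin{assumption}\label{ass}
$0<s<\alpha/8$ and $0\le\eta<2a-1$. Thus $\frac12\le\frac{1+\eta}{2}<a<1$.
\end{assumption}

\subsection{Consumer Behavior}

Let $u_i=(m_i\varepsilon_i-p_i)^+$ be the surplus from product $i$ when it can be returned for free.

\begin{lemma}[Consumer Rule]\label{lem:rule}
Suppose $p_2^*<a$, and put $d=a-p_2^*$.
At any actual prices, and outside an event of probability zero, the benchmark consumer
\begin{enumerate}
\item buys product~1 if and only if $m_1=1$ and $p_1<1$;
\item searches firm~2 if and only if $u_1<d$;
\item after searching, buys product~2 if and only if $m_2=1$ and $u_1<1-p_2$.
\end{enumerate}
She keeps the purchase with the largest positive surplus, if there is one.
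\end{lemma}

Free returns make any product worth trying if it might beat what the consumer already has.
The only costly step is the second search, which she takes when her surplus so far is below $d$.

\section{Equilibrium and the Value of Prominence}\label{sec:eq}

\subsection{Outside Options and Active-Branch Pricing}

Fix candidate prices with $d=a-p_2^*>0$ and $p_1^*+d<1$.
Proposition~\ref{prop:prices} will confirm both inequalities.
At these prices, each $u_i$ has an atom at zero and density $\alpha$ on $(0,1-p_i^*)$, an interval that contains $(0,d)$.
The two firms are inspected with probabilities
\begin{equation}\label{eq:q}
 q_1=1,\qquad q_2=\Pr(u_1<d)=1-\alpha+\alpha(p_1^*+d).
\end{equation}

Let one firm change its price to $p$.
By Lemma~\ref{lem:rule}, a matched product~1 is kept when $\varepsilon_1-p$ either exceeds $d$, which stops search, or exceeds $u_2$.
Firm~2 is visited when $u_1<d$, whatever it charges, and its matched product is then kept when $\varepsilon_2-p>u_1$.
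So a matched visitor keeps product $i$ when $\varepsilon_i-p$ exceeds an independent \emph{outside option} $W_i\in[0,d]$, where
\[
 W_1=\min\{u_2,d\},\qquad W_2\sim(u_1\mid u_1<d).
\]
On $(0,d)$, $W_i$ has density $\alpha/q_i$.
In addition, $W_1$ has an atom of mass $\alpha(1-a)$ at $d$.
All remaining mass is at zero.
The means $\mu_i=\E W_i$ are therefore
\begin{equation}\label{eq:mu}
 \mu_1=\frac{\alpha d^2}{2}+\alpha(1-a)d,\qquad
 \mu_2=\frac{\alpha d^2}{2q_2}.
\end{equation}

A price $p\ge1$ attracts no orders and earns zero.
For $p<1$, Lemma~\ref{lem:rule} and \eqref{eq:account} give
\begin{equation}\label{eq:profit}
\begin{aligned}
 \pi_1(p)&=\alpha\left[(p-\eta)\E(1-p-W_1)^+-\rho\right],\\
 \pi_2(p)&=\alpha q_2\left[(p-\eta)\E(1-p-W_2)^+-\rho\Pr(W_2<1-p)\right].
\end{aligned}
\end{equation}
On the \emph{active branch} $0\le p\le1-d$, every matched visitor orders and the positive parts can be dropped.
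There $\pi_i$ equals the concave quadratic
\[
 P_i(p)=\alpha q_i\left[(p-\eta)(1-p-\mu_i)-\rho\right].
\]
The first-order system is thus\footnote{This is LYZ's system. Since $\mu_1=\alpha(a-p_2^*)-\alpha(a^2-p_2^{*2})/2$, the equations for firm~1 coincide. With $h_2=p_1^*+d$, their equation for firm~2 is
$p_2^*=\frac{1-\alpha}{\alpha}\frac{1-2p_2^*+\eta}{h_2}+1-a+\eta+\frac{h_2^2-p_1^{*2}}{2h_2}$.
Its last term equals $d-d^2/(2h_2)$, so multiplying by $\alpha h_2$ gives $q_2(1+\eta-2p_2^*)=\alpha d^2/2$.}
\begin{equation}\label{eq:foc}
 p_i^*=\frac{1+\eta-\mu_i}{2},\qquad i=1,2.
\end{equation}
At a solution, write $t_i=p_i^*-\eta=1-p_i^*-\mu_i$. Then, for every $p$,
\begin{equation}\label{eq:quad}
 P_i(p)=\pi_i^*-\alpha q_i(p-p_i^*)^2,
 \qquad\text{where}\quad \pi_i^*=\alpha q_i(t_i^2-\rho).
\end{equation}

\begin{proposition}[Unique Pricing Solution and Price Ranking]\label{prop:prices}
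The system \eqref{eq:q}, \eqref{eq:mu}, \eqref{eq:foc}, with $d=a-p_2^*$, has exactly one solution in $[0,a]^2$.
It does not depend on $c$, and it satisfies
\begin{equation}\label{eq:gap}
 p_2^*-p_1^*=\frac{\alpha(1-a)(d-\mu_2)}{2+\alpha\mu_2},
\end{equation}
\[
 1-a+\eta<p_1^*<p_2^*<\frac{1+\eta}{2}<a,\qquad \frac12<q_2<1.
\]
\end{proposition}

In particular, $d>0$ and $p_1^*+d<p_2^*+d=a<1$.
Both prices are interior to the active branch, and by \eqref{eq:quad} each is the firm's unique best price on that branch, with profit $\pi_i^*$.

The factor $\alpha(1-a)$ in \eqref{eq:gap} is the atom of $W_1$ at $d$.
It counts firm~1's visitors for whom the rival product is good enough to end search.
Firm~2 has no such visitors, because they stop at firm~1.
It therefore faces weaker outside options and charges more.

\subsection{Global Deviations}

Above $1-d$, the quadratic $P_i$ understates profit.
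It assigns negative demand to visitors with $W_i>1-p$, and it charges firm~2 for orders that these visitors no longer place.
The next result says when these corrections are too small to matter.
Let $\overline\rho=t_1^2$.

\begin{proposition}[Full-Game Equilibrium]\label{prop:global}
If $\rho\le\overline\rho$ and $\alpha\rho\le1-a$, then $(p_1^*,p_2^*)$ is an equilibrium.
Conversely, if it is an equilibrium, then $\rho\le\overline\rho$ and $\alpha\rho\le4(1-a)$.
\end{proposition}

Proposition~\ref{prop:prices} gives $0<t_1<1/2$, so $\overline\rho<1/4$.
Hence, \emph{if $a\le3/4$, the pair is an equilibrium exactly when $\rho\le\overline\rho$.}
LYZ impose Assumption~\ref{ass}, $\rho\le\overline\rho$, $\eta<1-a$, and $\eta<3-4a$.
The last restriction forces $a<3/4$, so their whole parameter region is covered, and $\eta<1-a$ is not needed.\footnote{LYZ also note that, when $\eta<1-a$, the primitive bound $\rho\le[1-\eta-\alpha(a-1/2)]^2/4$ implies $\rho\le\overline\rho$. To recover this, use $1-p_2^*<a$ to get $\mu_1=\alpha[(1-p_2^*)^2-(1-a)^2]/2<\alpha(a-1/2)$. Then $2t_1=1-\eta-\mu_1>1-\eta-\alpha(a-1/2)>0$.}

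\subsection{Detrimental Prominence}

Define the threshold
\[
 \rho^\dagger=\frac{t_1^2-q_2t_2^2}{1-q_2}.
\]
Like $\overline\rho$, it depends on $(s,\alpha,\eta)$ but not on $c$.

\begin{proposition}[Detrimental Prominence]\label{prop:main}
The thresholds satisfy $0<\rho^\dagger<\overline\rho$.
Whenever $(p_1^*,p_2^*)$ is an equilibrium,
\[
 \pi_1^*<\pi_2^*\quad\Longleftrightarrow\quad \rho\in(\rho^\dagger,\overline\rho\,],
\]
and both profits are positive if $\rho<\overline\rho$.
If $a\le3/4$, and in particular under LYZ's restrictions, the pair is an equilibrium for every $\rho$ in this interval.
\end{proposition}

Firm $i$ earns $t_i^2-\rho$ per order, and the price ranking makes this larger for firm~2.
As $\rho$ approaches $\overline\rho$, firm~1's profit per order vanishes, so its larger number of orders cannot make up the difference.
The inequality $\rho^\dagger>0$ is a small addition to LYZ's statement.
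It shows that prominence is always valuable when the return loss is close to zero.

\section{Conclusion}\label{sec:conclusion}

The two search positions differ in how they treat consumers who would get a high surplus from the rival.
The first firm serves them with their outside option capped at the search cutoff, while the second firm never meets them.
This difference ranks prices and profits per order, and it yields the profit reversal when returns are costly.
The same outside options also give exact deviation profits.
When $\alpha\rho>4(1-a)$, the active-branch solution is not an equilibrium, and pricing in that region is left open.

\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma \ref{lem:rule}}
\begin{proof}
Nothing is lost by postponing all returns to the end.
First let $h=0$, so that the consumer keeps her best purchase if its surplus is positive.
Let $w\ge0$ be the surplus she has secured before visiting firm~2.
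Buying an unmatched product~2 adds nothing.
Buying a matched one adds $\phi(p_2+w)$, which is positive exactly when $w<1-p_2$.
Searching therefore adds $\alpha\phi(p_2^*+w)-s$ in expectation, which is positive exactly when $w<d$.
Her continuation value $w+[\alpha\phi(p_2^*+w)-s]^+$ is strictly increasing in $w$, because $\phi$ is $1$-Lipschitz and $\alpha<1$.
Buying product~1 replaces $w=0$ by $w=u_1$.
It is thus strictly beneficial exactly when $u_1$ can be positive, that is, when $m_1=1$ and $p_1<1$.
Otherwise $u_1=0$, so $w=u_1$ in either case.

A hassle cost $h>0$ changes the payoff of any plan by at most $2h$, so each strict comparison above survives for small $h$.
Apart from events of probability zero, the only ties concern buying a product that cannot beat the surplus already secured.
Such a purchase brings no gain when $h>0$ either, and it is not made.
The rule is therefore also the limit as $h\to0^+$.
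\end{proof}

\subsection{Proof of Proposition \ref{prop:prices}}
\begin{proof}
\emph{Existence and uniqueness.}
Regard $d$ and the formulas in \eqref{eq:q} and \eqref{eq:mu} as algebraic functions of a pair $(p_1,p_2)\in[0,a]^2$.
Put $y=\alpha d/q_2$, which lies in $[0,1)$ by \eqref{eq:q}.
Then
\begin{equation}\label{eq:means}
 \mu_1=\alpha(1-a+d/2)\,d,\qquad \mu_2=(y/2)\,d,
\end{equation}
and both coefficients of $d$ lie in $[0,1)$.
So the right-hand side of \eqref{eq:foc} maps $[0,a]^2$ into $[0,\frac{1+\eta}{2}]^2\subset[0,a]^2$.
The gradients
\[
 \nabla\mu_1=-\bigl(0,\ \alpha(1-p_2)\bigr),\qquad
 \nabla\mu_2=-\bigl(y^2/2,\ y-y^2/2\bigr)
\]
have $\ell^1$ norms $\alpha(1-p_2)<1$ and $y<1$.
The map is thus a contraction with modulus $1/2$ in the maximum norm, and it has a unique fixed point.
It does not involve $c$.

\emph{Ranking.}
At the fixed point, $p_2^*\le\frac{1+\eta}{2}<a$.
Hence $d>0$, and \eqref{eq:means} gives $0<\mu_i<d$.
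Let $\Delta=p_2^*-p_1^*$.
By \eqref{eq:mu} and \eqref{eq:q}, $\mu_1=q_2\mu_2+\alpha(1-a)d$ and $q_2=1-\alpha(1-a+\Delta)$.
Subtracting the two equations in \eqref{eq:foc} gives
\[
 2\Delta=\mu_1-\mu_2=\alpha(1-a)(d-\mu_2)-\alpha\mu_2\Delta.
\]
This is \eqref{eq:gap}, and it shows that $\Delta>0$.

\emph{Bounds.}
From $\mu_2>0$ we get $p_2^*<\frac{1+\eta}{2}$.
From $\mu_1<d$ we get
\[
 p_1^*-\eta=1-p_1^*-\mu_1>1-p_2^*-d=1-a,
 \qquad
 p_1^*+d>p_1^*+\frac{\mu_1}{2}\ge\frac12.
\]
Finally, $q_2$ lies strictly between $p_1^*+d=a-\Delta$ and $1$, so $1/2<q_2<1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:global}}
\begin{proof}
Suppose $\rho\le\overline\rho$ and $\alpha\rho\le1-a$.
By \eqref{eq:quad}, no deviation to $p\le1-d$ is profitable.
Since $t_2>t_1>0$, both $\pi_i^*$ are nonnegative, so no deviation to $p\ge1$ is profitable.

Any other price is $p=1-d+z$ with $0<z<d$, and it satisfies
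\[
 p-p_1^*>p-p_2^*=z+1-a.
\]
By \eqref{eq:profit}, $\pi_i(p)$ differs from $P_i(p)$ only through visitors with $W_i>1-p=d-z$.
For each of them, the positive part adds $W_i-(d-z)$ to demand, and firm~2 also saves $\rho$.
Integrating against the density $\alpha/q_i$ on $(d-z,d)$, and including the atom of $W_1$ at $d$, gives
\begin{equation}\label{eq:excess}
\begin{aligned}
 \pi_1(p)-P_1(p)&=\alpha^2(p-\eta)\left[z^2/2+(1-a)z\right],\\
 \pi_2(p)-P_2(p)&=\alpha^2\left[(p-\eta)z^2/2+\rho z\right].
\end{aligned}
\end{equation}
Now use $\alpha(p-\eta)<1$, $\alpha\rho\le1-a$, and $q_i>1/2$. For both firms,
\begin{equation}\label{eq:square}
 \pi_i(p)-P_i(p)\le\alpha\left[\frac{z^2}{2}+(1-a)z\right]
 <\frac{\alpha}{2}(z+1-a)^2<\alpha q_i(p-p_i^*)^2.
\end{equation}
The last term equals $\pi_i^*-P_i(p)$ by \eqref{eq:quad}.
Hence $\pi_i(p)<\pi_i^*$, and the pair is an equilibrium.

For the converse, if $\rho>\overline\rho$, then $\pi_1^*<0$ and firm~1 prefers $p=1$.
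If $\rho\le\overline\rho$ but $\alpha\rho>4(1-a)$, let firm~2 choose $z=1-a$, that is, $p=p_2^*+2(1-a)$.
This price is below one because $4(1-a)<t_1^2<t_2<1-p_2^*$.
By \eqref{eq:excess}, the correction is at least $\alpha^2\rho(1-a)>4\alpha(1-a)^2$.
This exceeds the quadratic loss $4\alpha q_2(1-a)^2$, so the deviation is profitable.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}
\begin{proof}
By \eqref{eq:quad} and Proposition~\ref{prop:prices},
\[
 \pi_1^*-\pi_2^*=\alpha(1-q_2)(\rho^\dagger-\rho),\qquad
 \overline\rho-\rho^\dagger=\frac{q_2(t_2^2-t_1^2)}{1-q_2}>0.
\]
Thus $\pi_1^*<\pi_2^*$ exactly when $\rho>\rho^\dagger$.
By Proposition~\ref{prop:global}, the condition $\rho\le\overline\rho$ is necessary for equilibrium.
It is also sufficient when $a\le3/4$, since then $\alpha\rho<1/4\le1-a$.
If $\rho<\overline\rho$, then $\rho<t_1^2<t_2^2$ and both profits are positive.

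It remains to show $\rho^\dagger>0$.
Since $\alpha(1-a)<1-q_2$ and $d-\mu_2<1-p_2^*-\mu_2=t_2$, identity \eqref{eq:gap} gives $2(t_2-t_1)<(1-q_2)t_2$.
Therefore $t_2^2-t_1^2<2(t_2-t_1)t_2<(1-q_2)t_2^2$, which is $t_1^2>q_2t_2^2$.
\end{proof}

\end{document}
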